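\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{assu}[theo]{Assumption}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\Cl}{Curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\pd}{\partial}
\newcommand{\wht}{\widehat}
\newcommand{\vps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\Bnu}{\boldsymbol{\nu}}
\newcommand{\Btau}{\boldsymbol{\tau}}
\newcommand{\SST}{\mathsf{T}}

\numberwithin{equation}{section}

\begin{document}

\title[Two-phase elliptic problems in the whole space]
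{A short proof of the unique solvability of two-phase elliptic problems in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorems of Saito and Zhang on the strong and
weak elliptic problems for two incompressible fluids separated by a compact interface in $\BR^N$.
The weak problem is solved first, by a reflection across the interface.
Applying the result to tangential derivatives then solves the strong problem.
Apart from basic properties of Sobolev spaces, the proof uses only
the $L_q$ boundedness of the Riesz transforms and the method of continuity.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Introduction}
Let two fluids with constant densities $\rho_\pm>0$ occupy a bounded domain
$\Omega_+\subset\BR^N$, $N\geq2$, and the open set $\Omega_-=\BR^N\setminus\overline{\Omega_+}$.
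We write $\Sigma=\pd\Omega_+$ for the interface, $\Bn$ for its unit normal directed out of $\Omega_+$,
and $\rho$ for the function equal to $\rho_\pm$ in $\Omega_\pm$.
For $q\in(1,\infty)$ and an open set $G$, put $q'=q/(q-1)$ and
\begin{align*}
\wht H_q^1(G)&=\{u\in L_{q,{\rm loc}}(\overline G):\nabla u\in L_q(G)^N\},\\
\wht H_q^2(G)&=\{u\in L_{1,{\rm loc}}(G):\nabla u\in \wht H_q^1(G)^N\}.
\end{align*}
The pressure in the two-phase Navier-Stokes equations is eliminated by means of the weak
elliptic problem, which asks for $u\in\wht H_q^1(\BR^N)$ with
\begin{equation}\label{eq:weak}
(\rho^{-1}\nabla u,\nabla\vph)=(\Bf,\nabla\vph)\quad\text{for all $\vph\in\wht H_{q'}^1(\BR^N)$.}
\end{equation}
Here $(\Bf,\Bg)=\int_{\BR^N}\Bf\cdot\Bg\,dx$. Its strong counterpart is
\begin{equation}\label{eq:strong}
\left\{\begin{aligned}
\Delta v_\pm&=\dv\Bf_\pm&&\text{in $\Omega_\pm$,}\\
\rho_+v_+&=\rho_-v_-&&\text{on $\Sigma$,}\\
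\Bn\cdot\nabla(v_+-v_-)&=\Bn\cdot(\Bf_+-\Bf_-)&&\text{on $\Sigma$.}
\end{aligned}\right.
\end{equation}

Saito and Zhang \cite[Theorems 1.2--1.4]{SZ} solved both problems for interfaces of class $W_r^{2-1/r}$
and deduced a two-phase Helmholtz-Weyl decomposition.
They begin with Fourier solution formulas for a resolvent problem with flat interface,
pass to a bent interface and to a bounded domain, and reach $\BR^N$ by a parametrix,
using the Riesz-Schauder theory twice. They obtain the weak result from the strong one.
The purpose of the present paper is to prove these three theorems by a shorter route.

We argue in the opposite order, and study a single operator: $\Bg\mapsto P(\rho^{-1}\Bg)$, acting on
gradient fields, where $P$ is the projection onto gradients in $\BR^N$.
It is the identity when $\rho=1$, so the method of continuity reduces its invertibility to a priori estimates.
These come from three observations.
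\begin{enumerate}[(i)]
\item
For a nearly flat interface, the odd part of $u$ and the even part of $\rho^{-1}u$
solve Poisson equations in $\BR^N$ up to small errors.
\item
Since $\Omega_+$ is bounded, the operator differs from a multiple of the identity by a map from $L_q$ into $L_2$
when $q>2$. The energy inequality therefore controls the lower order terms.
\item
A derivative of $u$ along a vector field tangent to $\Sigma$ again solves a problem of the form \eqref{eq:weak}.
Thus the second order estimate follows from the first order one, with no further localization.
\end{enumerate}
No resolvent problem, boundary value problem in a bounded domain, Fredholm theory, or decay estimate is needed.

Let us describe the related work and the origin of these devices.
For two bounded phases the weak problem is treated in \cite[Proposition 8.6.2]{PS}.
Gradient estimates in $L_q$ are known for $C^1$ interfaces in bounded domains \cite{ERS},
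and locally for Reifenberg flat interfaces \cite{Jang};
see \cite{EM} for layer potentials on Lipschitz interfaces.
Our treatment of \eqref{eq:weak} follows the scheme of reflection, perturbation, and localization used by
Simader and Sohr \cite{SS} in the one-phase case.
Observation (i) is a form of the classical method of images,
and reflected test functions are the basis of the $T$-coercivity method \cite{BCC}.
The operator in (ii) is the static volume integral operator of scattering theory (cf. \cite{CDS}).
Differentiation along tangent vector fields is familiar from vortex patches \cite{Chemin},
and is applied to elliptic equations with discontinuous coefficients in \cite[Appendix B]{PZ} and \cite{DX}.
Finally, Dong \cite{Dong} removes a prescribed jump of the flux with a vector field obtained from a Neumann problem.
Lemma \ref{lemm:P} below uses the same idea with an explicit field.
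The contribution of this paper is to combine these devices into a direct proof
under the hypotheses of \cite{SZ}.

\medskip
\noindent
{\bf Notation.}
Functions are real-valued, which is no restriction for linear equations with real coefficients.
We write $H_q^1(G)$ for the Sobolev space and $\|\cdot\|_q$ for the norm of $L_q(\BR^N)$, and set
\[
E_q(G)=\{\Bf\in L_q(G)^N:\dv\Bf\in L_q(G)\},\quad
\|\Bf\|_{E_q(G)}=\|\Bf\|_{L_q(G)}+\|\dv\Bf\|_{L_q(G)}.
\]
A pair of functions $h_\pm$ on $\Omega_\pm$ is identified with one function $h$, defined almost everywhere in $\BR^N$,
and $\jmp{h}=h_+|_\Sigma-h_-|_\Sigma$ is the difference of the traces.
The operators $\pd_j$, $\nabla$, $\dv$ act on such a pair in each phase separately.
Derivatives in the sense of distributions on all of $\BR^N$ are denoted by $D_j$, and
\[
\Dv\Bw=\sum_{j=1}^N D_jw_j,\quad \Cl\Bw=(D_jw_k-D_kw_j)_{j,k=1}^N.
\]
The letter $C$ denotes constants depending only on $N$, $q$, $r$, $\rho_\pm$, and the fixed geometry,
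that is, $\Omega_+$ and the extension of $\Bn$ chosen below.

\subsection{Main results}
For the strong problem we work in the setting of \cite{SZ}.

\begin{assu}\label{assu:1}
\begin{enumerate}[{\rm (a)}]
\item $N<r<\infty$, and $\Sigma$ is of class $W_r^{2-1/r}$.
\item $q\in(1,\infty)$ and $\max(q,q')\leq r$.
\end{enumerate}
\end{assu}

By (a), $\Sigma$ is of class $C^1$ and $\Bn\in W_r^{1-1/r}(\Sigma)^N$.
As in \cite{SZ}, we regard $\Bn$ as a vector field on $\BR^N$.
Any extension of class $H_r^1$ in a neighborhood of $\Sigma$ may be used,
and such extensions exist by the trace theorem.

\begin{theo}\label{theo:strong}
Under Assumption $\ref{assu:1}$, the following statements hold.
\begin{enumerate}[$(1)$]
\item {\bf Existence}.
Whenever $\Bf_\pm\in E_q(\Omega_\pm)$ and $\Bn\cdot\Bf_\pm\in H_q^1(\Omega_\pm)$,
there are $v_\pm\in\wht H_q^1(\Omega_\pm)\cap\wht H_q^2(\Omega_\pm)$ solving \eqref{eq:strong} with
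\begin{align}
\sum_\pm\|\nabla^2v_\pm\|_{L_q(\Omega_\pm)}
&\leq C\sum_\pm\left(\|\Bf_\pm\|_{E_q(\Omega_\pm)}+\|\Bn\cdot\Bf_\pm\|_{H_q^1(\Omega_\pm)}\right),\label{est:1}\\
\sum_\pm\|\nabla v_\pm\|_{L_q(\Omega_\pm)}
&\leq C\sum_\pm\|\Bf_\pm\|_{L_q(\Omega_\pm)}.\label{est:2}
\end{align}
If $\jmp{\Bn\cdot\Bf}=0$, then also
\begin{equation}\label{est:3}
\sum_\pm\|\nabla^2v_\pm\|_{L_q(\Omega_\pm)}\leq C\sum_\pm\|\Bf_\pm\|_{E_q(\Omega_\pm)}.
\end{equation}
\item {\bf Uniqueness}.
Every solution $v_\pm\in\wht H_q^1(\Omega_\pm)\cap\wht H_q^2(\Omega_\pm)$ of \eqref{eq:strong}
with $\Bf_\pm=0$ has the form $v_\pm=\rho_\pm^{-1}c$ with a constant $c$.
\end{enumerate}
\end{theo}

The next two theorems need less than Assumption \ref{assu:1},
and so contain \cite[Theorems 1.3 and 1.4]{SZ}.

\begin{theo}\label{theo:weak}
Let $\Sigma$ be of class $C^1$ and $q\in(1,\infty)$.
\begin{enumerate}[$(1)$]
\item {\bf Existence}.
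For each $\Bf\in L_q(\BR^N)^N$ there is $u\in\wht H_q^1(\BR^N)$ solving \eqref{eq:weak} with
$\|\nabla u\|_q\leq C\|\Bf\|_q$.
\item {\bf Uniqueness}.
Every solution $u\in\wht H_q^1(\BR^N)$ of \eqref{eq:weak} with $\Bf=0$ is constant.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:HW}
Under the hypotheses of Theorem $\ref{theo:weak}$, one has
$L_q(\BR^N)^N=J_q\oplus\rho^{-1}X_q$, where
\[
X_q=\{\nabla u:u\in\wht H_q^1(\BR^N)\},\quad
J_q=\{\Bz\in L_q(\BR^N)^N:(\Bz,\Bg)=0\text{ for all }\Bg\in X_{q'}\}.
\]
\end{theo}

The paper proceeds as follows.
Section \ref{sec:pre} lists the standard facts that we use.
Section \ref{sec:bent} proves an estimate for a bent interface.
Section \ref{sec:weak} deduces Theorems \ref{theo:weak} and \ref{theo:HW} from it,
and Section \ref{sec:strong} proves Theorem \ref{theo:strong}.
The appendix checks Gauss's formula for the data of \eqref{eq:strong}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
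\section{Preliminaries}\label{sec:pre}

Let $P$ be the Fourier multiplier on $\BR^N$ with symbol $\xi\xi^\SST/|\xi|^2$.
We recall two classical consequences of the $L_q$ boundedness of the Riesz transforms \cite[Chapter III]{Stein}.

\begin{lemm}\label{lemm:Riesz}
Let $q\in(1,\infty)$.
\begin{enumerate}[$(1)$]
\item
$P$ is a bounded projection in $L_q(\BR^N)^N$ with range $X_q$ and kernel
$J_q=\{\Bz\in L_q(\BR^N)^N:\Dv\Bz=0\}$. Its adjoint is $P$ acting in $L_{q'}(\BR^N)^N$.
\item
If $\Bw$, $\Dv\Bw$, and $\Cl\Bw$ belong to $L_q(\BR^N)$, then $\Bw\in H_q^1(\BR^N)^N$ and
\begin{equation}\label{eq:divcurl}
\|\nabla\Bw\|_q\leq C(\|\Dv\Bw\|_q+\|\Cl\Bw\|_q).
\end{equation}
\end{enumerate}
\end{lemm}

Part (1) is the Helmholtz decomposition of the whole space, without any interface (cf. \cite[Section III.1]{Galdi}).
Part (2) comes from the identity $\Delta w_k=D_k\Dv\Bw+\sum_jD_j(D_jw_k-D_kw_j)$.
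By (1), the pairing $(\cdot,\cdot)$ identifies $X_{q'}$ with the dual of $X_q$, and
\begin{equation}\label{eq:dual}
\|\Bg\|_q\leq C\sup\{|(\Bg,\nabla\vph)|:\vph\in\wht H_{q'}^1(\BR^N),\ \|\nabla\vph\|_{q'}\leq1\}\quad(\Bg\in X_q).
\end{equation}

We use the method of continuity \cite[Theorem 5.2]{GT} in the following form.

\begin{lemm}\label{lemm:cont}
Let $T$ be a bounded linear operator on a Banach space $X$.
If there is a constant $K$ such that $\|x\|\leq K\|(1-t)x+tTx\|$ for all $x\in X$ and $t\in[0,1]$,
then $T$ is invertible and $\|T^{-1}\|\leq K$.
\end{lemm}

Set $\kappa=\max(\rho_+,\rho_-,\rho_+^{-1},\rho_-^{-1})$.
From now on, $a$ is any function taking constant values $a_\pm\in[\kappa^{-1},\kappa]$ in $\Omega_\pm$, and
\[
T_a:X_q\to X_q,\quad T_a\Bg=P(a\Bg).
\]
All constants below are uniform in $a$.
Since $(1-t)I+tT_a=T_{1-t+ta}$ belongs to the same family,
Lemma \ref{lemm:cont} turns a lower bound for the family into invertibility.
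By Lemma \ref{lemm:Riesz} (1), the weak problem \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:op}
T_{1/\rho}\nabla u=P\Bf.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An estimate in the whole space with bent interface}\label{sec:bent}

In this section the interface is the graph of a Lipschitz function $\gamma:\BR^{N-1}\to\BR$.
We write $x=(x',x_N)$, and let $b$ take constant values $b_\pm\in[\kappa^{-1},\kappa]$
on the two sides of the graph.

\begin{lemm}\label{lemm:bent}
Let $q\in(1,\infty)$. There are $\delta\in(0,1)$ and $C>0$, depending only on $N$, $q$, and $\kappa$,
such that $\|\nabla\gamma\|_{L_\infty(\BR^{N-1})}\leq\delta$ implies
\[
\|\nabla u\|_q\leq C\|P(b\nabla u)\|_q\quad\text{for all $u\in\wht H_q^1(\BR^N)$.}
\]
\end{lemm}

\begin{proof}
The map $\sigma(x)=(x',2\gamma(x')-x_N)$ is a measure preserving Lipschitz involution.
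It exchanges the two sides of the graph and fixes the graph pointwise.
Its Jacobian matrix
\[
M=\begin{pmatrix}I&0\\2(\nabla\gamma)^\SST&-1\end{pmatrix}
\]
depends only on $x'$, and satisfies $|M|\leq C$ and $|M-M^\SST|\leq C\delta$.
Put $w^\sigma=w\circ\sigma$.
If $w\in\wht H_s^1(\BR^N)$ with $1<s<\infty$, then $\nabla(w^\sigma)=M^\SST(\nabla w)^\sigma$,
and $w-w^\sigma$ has zero trace on the graph.
Hence, for any $c$ that is constant on each side, $c(w-w^\sigma)$ belongs to $\wht H_s^1(\BR^N)$
and has gradient $c\nabla(w-w^\sigma)$.

Let $\vph\in\wht H_{q'}^1(\BR^N)$ with $\|\nabla\vph\|_{q'}\leq1$, and define
\begin{alignat*}{2}
u_1&=u-u^\sigma,&\qquad\vph_1&=b^{-1}(\vph-\vph^\sigma),\\
u_2&=bu+b^\sigma u^\sigma=(b_++b_-)u-b^\sigma u_1,&\qquad\vph_2&=\vph+\vph^\sigma.
\end{alignat*}
By the preceding paragraph, $u_i\in\wht H_q^1(\BR^N)$, $\vph_i\in\wht H_{q'}^1(\BR^N)$,
and $\|\nabla\vph_i\|_{q'}\leq C$.
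The substitution $x\mapsto\sigma(x)$ gives
\[
(c\nabla u,\nabla(\vph^\sigma))-(c^\sigma\nabla(u^\sigma),\nabla\vph)
=(c^\sigma(M-M^\SST)(\nabla u)^\sigma,\nabla\vph).
\]
Taking $c=1$ for $i=1$ and $c=b$ for $i=2$, we obtain
\[
|(\nabla u_i,\nabla\vph)-(b\nabla u,\nabla\vph_i)|\leq C\delta\|\nabla u\|_q\quad(i=1,2).
\]
Since $(b\nabla u,\nabla\vph_i)=(P(b\nabla u),\nabla\vph_i)$, it follows from \eqref{eq:dual} that
\[
\|\nabla u_1\|_q+\|\nabla u_2\|_q\leq C\|P(b\nabla u)\|_q+C\delta\|\nabla u\|_q.
\]
Now $(b_++b_-)\nabla u=b^\sigma\nabla u_1+\nabla u_2$, so the last term is absorbed when $\delta$ is small.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{theo:weak} and \ref{theo:HW}}\label{sec:weak}

Both theorems follow from the next lemma.

\begin{lemm}\label{lemm:weak}
Let $\Sigma$ be of class $C^1$ and $q\in(1,\infty)$. Then $T_a$ is invertible on $X_q$, and
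\begin{equation}\label{eq:lower}
\|\Bg\|_q\leq C\|T_a\Bg\|_q\quad(\Bg\in X_q).
\end{equation}
\end{lemm}

\begin{proof}
The operators $T_a$ on $X_q$ and on $X_{q'}$ are adjoint to each other, so we may assume $q\geq2$.
By Lemma \ref{lemm:cont}, only \eqref{eq:lower} has to be shown.
For $q=2$ it follows from $\kappa^{-1}\|\Bg\|_2^2\leq(a\Bg,\Bg)=(T_a\Bg,\Bg)$.
Let $q>2$, $\Bg=\nabla u\in X_q$, and
\[
\Bf=T_a\Bg,\quad\Bz=a\Bg-\Bf\in J_q.
\]

{\bf Step 1}: Localization.
We cover $\overline{\Omega_+}$ by finitely many balls, in each of which $a$ agrees,
after a rigid motion, with a coefficient $b$ to which Lemma \ref{lemm:bent} applies.
Near a point of $\Omega_+$ we take $b$ constant.
Near a point of $\Sigma$ we write $\Sigma$ as a graph over its tangent plane, with Lipschitz constant at most $\delta$,
and extend the graph without increasing this constant.
Let $\eta_1,\dots,\eta_m\in C_0^\infty(\BR^N)$ be supported in these balls, with sum $1$ near $\overline{\Omega_+}$.
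Then $a$ is constant on the support of $\eta_0=1-\sum_{j\geq1}\eta_j$.
Fix a ball $B$ containing all the balls of the covering, and normalize $u$ by $\int_Bu\,dx=0$.
Since
\[
a\nabla(\eta_ju)=\eta_j\Bz+\eta_j\Bf+au\nabla\eta_j,
\]
Lemma \ref{lemm:bent} gives
\begin{equation}\label{eq:local}
\|\nabla(\eta_ju)\|_q\leq C\left(\|P(\eta_j\Bz)\|_q+\|\Bf\|_q+\|u\|_{L_q(B)}\right)\quad(0\leq j\leq m).
\end{equation}

Define $p$ by $1/p=1/q+1/N$. Then $1<p<\min(q,N)$, because $q>2$ and $N\geq2$.
For $j\geq1$, the field $P(\eta_j\Bz)\in L_p(\BR^N)^N$ is curl free and has divergence $\Bz\cdot\nabla\eta_j$.
Sobolev's inequality and \eqref{eq:divcurl} thus yield
\[
\|P(\eta_j\Bz)\|_q\leq C\|\Bz\|_{L_p(B)}.
\]
This bound holds for $j=0$ as well, since $\sum_{j\geq0}P(\eta_j\Bz)=P\Bz=0$.
Moreover, $\|u\|_{L_q(B)}\leq C\|\Bg\|_{L_p(B)}$ by the Sobolev-Poincar\'e inequality.
Summing \eqref{eq:local} over $j$, we find $\|\Bg\|_q\leq C(\|\Bf\|_q+\|\Bg\|_{L_p(B)})$.
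As $p<q$, the inequalities of H\"older and Young give
$\|\Bg\|_{L_p(B)}\leq\vps\|\Bg\|_q+C_\vps\|\Bg\|_{L_2(B)}$ for each $\vps>0$. Hence
\begin{equation}\label{eq:L2}
\|\Bg\|_q\leq C\left(\|\Bf\|_q+\|\Bg\|_{L_2(B)}\right).
\end{equation}

{\bf Step 2}: The lower order term.
The function $a-a_-$ vanishes outside the bounded set $\Omega_+$. Therefore
\[
\Bw:=\Bf-a_-\Bg=P((a-a_-)\Bg)\in X_2\cap X_q,
\]
and $T_a\Bw=T_a\Bf-a_-\Bf=P((a-a_-)\Bf)$.
The case $q=2$ shows that $\|\Bw\|_2\leq C\|\Bf\|_{L_2(\Omega_+)}$.
Consequently $\|\Bg\|_{L_2(B)}\leq C\|\Bf\|_{L_2(B)}\leq C\|\Bf\|_q$,
and \eqref{eq:L2} becomes \eqref{eq:lower}.
\end{proof}

In view of \eqref{eq:op}, Lemma \ref{lemm:weak} with $a=1/\rho$ proves Theorem \ref{theo:weak}.
Since \eqref{eq:weak} says exactly that $\Bf-\rho^{-1}\nabla u\in J_q$,
Theorem \ref{theo:HW} follows as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
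\section{Proof of Theorem \ref{theo:strong}}\label{sec:strong}

Assumption \ref{assu:1} is in force in this section. We shall invert $T_a$ on the Banach space
\[
Z=X_q\cap Y^N,\quad\text{where}\quad Y=H_q^1(\BR^N\setminus\Sigma),\quad\|h\|_Y=\|h\|_q+\|\nabla h\|_q.
\]
Let $\delta_\Sigma$ be the surface measure of $\Sigma$.
For $h_\pm\in\wht H_q^1(\Omega_\pm)$, Gauss's formula reads
\begin{equation}\label{eq:jump}
D_jh=\pd_jh-\jmp{h}n_j\delta_\Sigma.
\end{equation}
Note that the sum of a locally integrable function and a measure on $\Sigma$ vanishes only if both terms vanish.

Multiplying $\Bn$ by a cut-off function, we obtain $\Bnu\in H_r^1(\BR^N)^N$ with $\Bnu=\Bn$ on $\Sigma$.
This field is bounded and continuous, and for each $\vps>0$
\begin{equation}\label{eq:mult}
\|h\nabla\Bnu\|_q\leq\vps\|h\|_Y+C_\vps\|h\|_q\quad(h\in Y).
\end{equation}
Indeed, let $1/s=1/q-1/r\geq0$. Since $r>N$, we have $Y\subset L_s(\BR^N)$ by Sobolev's embedding,
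including the case $q=r$, $s=\infty$.
The left side of \eqref{eq:mult} is at most $\|\nabla\Bnu\|_{L_r(\{|\nabla\Bnu|>L\})}\|h\|_s+L\|h\|_q$,
and it suffices to take $L$ large.
In particular, multiplication by $\nu_j$ is bounded on $Y$.

\subsection{The case of equal densities}
We begin with the regularity of $P\Bf$.

\begin{lemm}\label{lemm:P}
Let $\Bf_\pm\in E_q(\Omega_\pm)$, and suppose that $\Dv\Bf=\dv\Bf-\jmp{h}\delta_\Sigma$ for some $h\in Y$.
Then $P\Bf\in Z$ and
\[
\|P\Bf\|_Y\leq C(\|\Bf\|_q+\|\dv\Bf\|_q+\|h\|_Y).
\]
In particular, $P$ is bounded from $Y^N$ to $Z$.
\end{lemm}

\begin{proof}
By \eqref{eq:jump}, the surface part of $D_j(h\nu_k)$ is $-\jmp{h}n_jn_k\delta_\Sigma$.
This matrix is symmetric and has trace $-\jmp{h}\delta_\Sigma$. Hence $\Bw=P\Bf-h\Bnu$ satisfies
\[
\Dv\Bw=\dv\Bf-\dv(h\Bnu),\quad D_jw_k-D_kw_j=\pd_k(h\nu_j)-\pd_j(h\nu_k).
\]
The right sides belong to $L_q(\BR^N)$, so Lemma \ref{lemm:Riesz} (2) gives the estimate.
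If $\Bf\in Y^N$, the hypothesis holds with $h=\Bnu\cdot\Bf$ by \eqref{eq:jump}.
\end{proof}

\subsection{Tangential derivatives}
Next we lift Lemma \ref{lemm:weak} from $X_q$ to $Z$.

\begin{lemm}\label{lemm:strong}
The operator $T_a$ is bounded and invertible on $Z$, and
\begin{equation}\label{eq:lower2}
\|\Bg\|_Y\leq C\|T_a\Bg\|_Y\quad(\Bg\in Z).
\end{equation}
\end{lemm}

\begin{proof}
Boundedness follows from Lemma \ref{lemm:P}, so by Lemma \ref{lemm:cont} it is enough to prove \eqref{eq:lower2}.
Let $\Bg\in Z$, $\Bf=T_a\Bg$, and $\Bz=a\Bg-\Bf\in Y^N$.
From $\Cl\Bg=0$, $\Dv\Bz=0$, and \eqref{eq:jump}, we get
\begin{equation}\label{eq:conditions}
\pd_jg_k=\pd_kg_j,\quad\dv\Bz=0,\quad\jmp{\Bg}\text{ is parallel to }\Bn,\quad\jmp{\Bz}\cdot\Bn=0.
\end{equation}

Let $\Btau$ be any column of the matrix $\Pi=I-\Bnu\Bnu^\SST$, so that $\Btau\cdot\Bn=0$ on $\Sigma$.
Then $\jmp{\Btau\cdot\Bg}=0$, whence $\Btau\cdot\Bg\in H_q^1(\BR^N)$ and $\nabla(\Btau\cdot\Bg)\in X_q$.
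Define $\By=(y_1,\dots,y_N)^\SST$ by
\[
y_j=\sum_{k=1}^ND_k(z_j\tau_k-z_k\tau_j).
\]
By antisymmetry, $\Dv\By=0$.
The surface part of $y_j$ vanishes, because $\jmp{z_j}\Btau\cdot\Bn-\tau_j\jmp{\Bz}\cdot\Bn=0$.
Thus, writing $\pd_{\Btau}=\Btau\cdot\nabla$ and using \eqref{eq:conditions}, we have
\[
\By=\pd_{\Btau}\Bz+(\dv\Btau)\Bz-(\Bz\cdot\nabla)\Btau\in J_q,\quad
\nabla(\Btau\cdot\Bg)=\pd_{\Btau}\Bg+\sum_{k=1}^Ng_k\nabla\tau_k.
\]
Set $R=|\nabla\Bf|+|\nabla\Bnu|(|\Bf|+|\Bg|)$.
Since $a\pd_{\Btau}\Bg-\pd_{\Btau}\Bz=\pd_{\Btau}\Bf$, these formulas show that
$|a\nabla(\Btau\cdot\Bg)-\By|\leq CR$.
As $P\By=0$, the estimate \eqref{eq:lower} gives
\[
\|\nabla(\Btau\cdot\Bg)\|_q\leq C\|P(a\nabla(\Btau\cdot\Bg)-\By)\|_q\leq C\|R\|_q,
\]
and hence $\|\pd_{\Btau}\Bg\|_q\leq C\|R\|_q$.

The fields $\pd_{\Btau}\Bg$ are the rows of $\Pi H$, where $H=(\pd_jg_k)_{j,k}$ is symmetric and
$\tr H=a^{-1}\dv\Bf$ by \eqref{eq:conditions}.
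The identities
\[
H=\Pi H+\Bnu\Bnu^\SST(\Pi H)^\SST+(\Bnu^\SST H\Bnu)\Bnu\Bnu^\SST,\quad
\Bnu^\SST H\Bnu=\tr H-\tr(\Pi H)
\]
hold whatever the length of $\Bnu$, and yield $|H|\leq C(|\Pi H|+|\tr H|)$.
Together with \eqref{eq:mult}, this gives
\[
\|\nabla\Bg\|_q\leq C\|R\|_q\leq\tfrac12\|\nabla\Bg\|_q+C(\|\Bf\|_Y+\|\Bg\|_q).
\]
Since $\|\Bg\|_q\leq C\|\Bf\|_q$ by \eqref{eq:lower}, we arrive at \eqref{eq:lower2}.
\end{proof}

\subsection{Existence and uniqueness}
The data in Theorem \ref{theo:strong} need not belong to $Y^N$, but Gauss's formula remains valid for them.
We prove this in Appendix \ref{app:A}.

\begin{lemm}\label{lemm:Gauss}
If $\Bf_\pm\in E_q(\Omega_\pm)$ and $\Bn\cdot\Bf\in Y$, then
$\Dv\Bf=\dv\Bf-\jmp{\Bn\cdot\Bf}\delta_\Sigma$.
\end{lemm}

Let $\Bf$ be as in this lemma, and let $v_\pm\in\wht H_q^1(\Omega_\pm)\cap\wht H_q^2(\Omega_\pm)$.
By \eqref{eq:jump}, the second line of \eqref{eq:strong} means that $u=\rho v$ belongs to $\wht H_q^1(\BR^N)$.
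Moreover,
\[
\Dv(\nabla v-\Bf)=\Delta v-\dv\Bf-\left(\jmp{\Bn\cdot\nabla v}-\jmp{\Bn\cdot\Bf}\right)\delta_\Sigma,
\]
so the other two lines mean that $\nabla v-\Bf\in J_q$.
Thus the solutions of \eqref{eq:strong} in the required class are exactly the functions $v=\rho^{-1}u$,
where $u\in\wht H_q^1(\BR^N)$ satisfies
\[
\nabla u\in Z,\quad T_{1/\rho}\nabla u=P\Bf.
\]

Lemma \ref{lemm:P} with $h=\Bn\cdot\Bf$ shows that $P\Bf\in Z$.
By Lemma \ref{lemm:strong}, such a $u$ exists, is unique up to an additive constant, and satisfies
\[
\|\nabla u\|_Y\leq C\|P\Bf\|_Y\leq C(\|\Bf\|_q+\|\dv\Bf\|_q+\|h\|_Y).
\]
This proves existence, uniqueness, and \eqref{est:1}.
If $\jmp{\Bn\cdot\Bf}=0$, we may take $h=0$ instead, which gives \eqref{est:3}.
Finally, \eqref{est:2} follows from \eqref{eq:lower}. Theorem \ref{theo:strong} is proved.

\begin{rema}
Flat and bent interfaces are also considered in \cite{SZ}, and the argument adapts to them.
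If $\Sigma$ is a graph as in Lemma \ref{lemm:bent}, then that lemma and Lemma \ref{lemm:cont}
give the conclusion of Lemma \ref{lemm:weak} at once.
If in addition $\gamma\in C^1$ and $\Bn$ has a bounded extension with gradient in $L_r(\BR^N)$,
then the present section applies with $\Bnu=\Bn$.
The resolvent estimates of \cite{SZ} are neither used nor reproved here.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{}\label{app:A}

Here we prove Lemma \ref{lemm:Gauss}. This is the only place where the condition $q'\leq r$ is used.
Put $h=\Bn\cdot\Bf$. The claim is local and is clear away from $\Sigma$, so it suffices to show that
\begin{equation}\label{eq:A1}
\int_{\Omega_\pm}\dv(\vph\Bf)\,dx=\pm\int_\Sigma\vph h_\pm\,d\delta_\Sigma
\end{equation}
for $\vph\in C_0^\infty(\BR^N)$ supported near a point of $\Sigma$.
The two sides are treated alike, and we consider $\Omega_+$.

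Choose coordinates in which $\Omega_+$ is locally given by $t(x):=\gamma(x')-x_N>0$,
where $\gamma$ is of class $C^1$ on a closed ball $B'\subset\BR^{N-1}$. Set
\[
\omega=(1+|\nabla\gamma|^2)^{1/2},\quad\Bn_0(x)=\Bn(x',\gamma(x')),\quad
S_\vps=\{x:x'\in B',\ 0<t(x)<\vps\}.
\]
Then $\nabla t=-\omega\Bn_0$. Let $\theta_\vps=\min(t/\vps,1)$.
The function $\theta_\vps\vph$ is Lipschitz and vanishes on $\Sigma$,
so it lies in the closure of $C_0^\infty(\Omega_+)$ in $H_{q'}^1(\Omega_+)$.
Testing $\dv\Bf$ with it gives
\begin{equation}\label{eq:A2}
\int_{\Omega_+}\theta_\vps\dv(\vph\Bf)\,dx
=\frac1\vps\int_{S_\vps}\vph\,\omega h\,dx+\frac1\vps\int_{S_\vps}\vph\,\omega(\Bn_0-\Bn)\cdot\Bf\,dx.
\end{equation}
Poincar\'e's inequality on vertical segments and $q'\leq r$ yield, for small $\vps$,
\[
\|\Bn-\Bn_0\|_{L_{q'}(S_\vps)}\leq\vps\|\pd_N\Bn\|_{L_{q'}(S_\vps)}\leq C\vps.
\]
The last term of \eqref{eq:A2} is therefore $O(\|\Bf\|_{L_q(S_\vps)})$, and tends to zero as $\vps\to0$.
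The first term on the right tends to $\int_\Sigma\vph h_+\,d\delta_\Sigma$,
because $h_+\in H_q^1(\Omega_+)$ and $d\delta_\Sigma=\omega\,dx'$.
The left side tends to $\int_{\Omega_+}\dv(\vph\Bf)\,dx$ by dominated convergence.
This proves \eqref{eq:A1}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BCC}
A.-S. Bonnet-Ben Dhia, L. Chesnel, and P. Ciarlet, Jr.,
$T$-coercivity for scalar interface problems between dielectrics and metamaterials,
\emph{ESAIM Math. Model. Numer. Anal.} 46 (2012), 1363--1387.

\bibitem{Chemin}
J.-Y. Chemin,
Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 26 (1993), 517--542.

\bibitem{CDS}
M. Costabel, E. Darrigrand, and H. Sakly,
The essential spectrum of the volume integral operator in electromagnetic scattering by a homogeneous body,
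\emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 193--197.

\bibitem{Dong}
H. Dong,
A simple proof of regularity for $C^{1,\alpha}$ interface transmission problems,
arXiv:2004.09365.

\bibitem{DX}
H. Dong and L. Xu,
Higher regularity for solutions to equations arising from composite materials,
arXiv:2206.06321.

\bibitem{ERS}
J. Elschner, J. Rehberg, and G. Schmidt,
Optimal regularity for elliptic transmission problems including $C^1$ interfaces,
\emph{Interfaces Free Bound.} 9 (2007), 233--252.

\bibitem{EM}
L. Escauriaza and M. Mitrea,
Transmission problems and spectral theory for singular integral operators on Lipschitz domains,
\emph{J. Funct. Anal.} 216 (2004), 141--171.

\bibitem{Galdi}
G. P. Galdi,
\emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems},
2nd ed., Springer, 2011.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

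\bibitem{Jang}
Y. Jang,
Gradient estimates for transmission problems with nonsmooth internal boundaries,
\emph{Electron. J. Differential Equations} 2018, No. 52, 1--16.

\bibitem{PZ}
M. Paicu and P. Zhang,
Striated regularity of 2-D inhomogeneous incompressible Navier-Stokes system with variable viscosity,
arXiv:1711.04490.

\bibitem{PS}
J. Pr\"uss and G. Simonett,
\emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{SZ}
H. Saito and X. Zhang,
Unique solvability of elliptic problems associated with two-phase incompressible flows in unbounded domains,
arXiv:1912.00135.

\bibitem{SS}
C. G. Simader and H. Sohr,
A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains,
in \emph{Mathematical Problems Relating to the Navier-Stokes Equation}, World Scientific, 1992, 1--35.

\bibitem{Stein}
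E. M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
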